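# The Cut-Set Bound Is Asymptotically Tight for Almost All Gaussian Relay Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**—The capacity of a $K$-node Gaussian relay network is known up to a gap proportional to $K$, and no computable estimate has a smaller worst-case order. This worst case is shown to be rare. First, for every topology, gain matrix and power allocation, capacity is within $\epsilon$ of the cut-set bound for all but a fraction $O(K^5\log(K/\epsilon)/\sigma)$ of the relay noise levels in a logarithmic range of width $\sigma$. The dependence on $\sigma$ and $\epsilon$ is optimal. Second, a bottleneck can be operated at its multi-antenna capacity, beamforming included, with a loss that decays exponentially in the spare capacity of the other cuts. Third, short message noisy network coding has a vanishing gap for multi-source multicast at almost all link exponents.

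**Index Terms**—Capacity, cut-set bound, network coding, relaying.

## I. Introduction

The capacity of a general Gaussian relay network is known only approximately. Quantize-map-forward [1], noisy network coding (NNC) [2] and distributed decode-forward (DDF) [3] come within $O(K)$ bits of the cut-set bound. Hou and Kramer [4] showed that short message NNC (SNNC) achieves the NNC rates, and that it lets some relays use decode-forward (DF) while others quantize. Their examples show that such mixtures help, but leave open how close to capacity one can get.

The worst case is now understood:

- The cut-set bound is loose for every three-node Gaussian relay channel with nonzero gains [5].
- The gap can grow linearly with $K$ [6], [7].
- No algorithm estimates the capacity of all Gaussian networks to within $o(K)$ bits [8].

Vanishing gaps are known for special networks. These include relays clustered at the terminals [9], many parallel relays [10], and layered networks in which at most one layer is noisy [11], [12].

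The goal of this work is a vanishing gap for *arbitrary* networks. By the results above, some parameters must be excluded. We show that it suffices to exclude a small set of relay noise levels. The gains may be degenerate, the network may have cycles, and the optimal inputs may be correlated. The proof has two parts:

- **A coding theorem for a bottleneck.** Relays on the source side decode and beamform, and the other relays quantize and forward. The difficulty is that noise forwarded by the second group interferes with the first. We use linear relay maps to confine its effect to a small set.
- **An isolation argument.** Submodularity limits the noise levels at which a relay fits neither role.

This paper is organized as follows. Section II gives the model. Section III states the main result and reduces it to the coding theorem, which is proved in Section IV. Section V discusses sharpness and related schemes. Section VI treats multiple multicast sessions, and Section VII concludes.

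## II. Preliminaries

### A. Notation

Logarithms are to base 2. We write $\mathcal K=\{1,\dots,K\}$ with $K\ge3$, and $X_{\mathcal A}=[X_k:k\in\mathcal A]$. We identify $\mathbb C$ with $\mathbb R^2$. The floor $\lfloor\cdot\rfloor$ and fractional part $\{\cdot\}$ act on each real coordinate.

### B. Gaussian Networks

Node $k$ receives
$$Y_k=\sum_{j\ne k}G_{jk}X_j+Z_k,\qquad Z_k\sim\mathcal{CN}(0,N_k).$$
The noises are independent across nodes and time, and all parameters are known to all nodes. Node $j$ has block power at most $P_j$, and its input is a function of its past outputs and its message, if any. Except in Section VI, node 1 has a message for node $K$. The capacity is $C$.

### C. Cuts

Let $H_{kj}=G_{jk}\sqrt{P_j/N_k}$ and $H_{kk}=0$. For disjoint sets $\mathcal A,\mathcal B$, let $H_{\mathcal{BA}}$ be the submatrix with rows $\mathcal B$ and columns $\mathcal A$, and define
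$$f(\mathcal A\to\mathcal B)=\log\det(I+H_{\mathcal{BA}}H_{\mathcal{BA}}^\dagger),$$
$$c(\mathcal A\to\mathcal B)=\max_{Q\succeq0,\ Q_{jj}\le1}\log\det(I+H_{\mathcal{BA}}QH_{\mathcal{BA}}^\dagger).$$
A *cut* is a set $\Omega$ with $1\in\Omega$ and $K\notin\Omega$. We write $f(\Omega)=f(\Omega\to\Omega^c)$. The cut-set bound [13] is
$$C\le\bar C=\sup_{P_X}\min_\Omega I(X_\Omega;Y_{\Omega^c}|X_{\Omega^c})\le\min_\Omega c(\Omega\to\Omega^c),$$
where $P_X$ meets the power constraints. We use three properties.

**(P1)** $f(\mathcal A\to\mathcal B)$ is nondecreasing in both sets, and $f\le c\le f+K$. The last bound follows from $\det(I+HQH^\dagger)\le\det(I+Q)\det(I+HH^\dagger)$ and Hadamard's inequality.

**(P2)** $f(\Omega)$ is submodular [14]. Indeed, for independent Gaussian inputs it equals $h(X_{\Omega^c},Y_{\Omega^c})-\sum_{k\in\Omega^c}[h(X_k)+h(Z_k)]$.

**(P3)** For $k\notin\Omega$, receiver $k$ contributes
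$$m_k(\Omega)=f(\Omega)-f(\Omega\to\Omega^c\setminus\{k\})=\log\big(1+s_k(\Omega)/N_k\big).$$
Here $s_k(\Omega)$ is the conditional variance of $Y_k-Z_k$ given $X_{\Omega^c}$ and $Y_{\Omega^c\setminus\{k\}}$, for independent full-power Gaussian inputs. It does not depend on $N_k$ and is nondecreasing in $\Omega$.

## III. Main Result and Proof

**Theorem 1.** Fix any gains, any powers and $N_K$. Let $\log N_2,\dots,\log N_{K-1}$ be independent random variables whose densities are at most $1/\sigma$. For every $0<\epsilon\le1$ we have
$$\bar C-\epsilon\le C\le\bar C$$
with probability at least
$$1-\frac{34K^5\log(32K/\epsilon)}{\sigma}.$$

*Remark 1:* For example, each relay's noise level may be uniform over any interval of about $3\sigma$ dB. Since $\bar C-C=O(K)$ always holds [2], integrating over $\epsilon$ bounds the mean gap by $O(K^6\log K/\sigma)$. The powers of $K$ are not optimized.

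The proof rests on the following theorem, which involves no randomness in the parameters.

**Theorem 2.** Let $\mathcal S\ni1$ and $\mathcal F\ni K$ be disjoint, and let $0<\epsilon\le1$. Suppose that
$$f(\Omega)\ge c(\mathcal S\to\mathcal F)+6K^2\log(16K/\epsilon)\tag{1}$$
for all cuts other than those with $\mathcal S\subseteq\Omega\subseteq\mathcal F^c$. Then $C\ge c(\mathcal S\to\mathcal F)-\epsilon$.

*Example 1:* Take $\mathcal F=\mathcal S^c$. If every other cut has $f(\Omega)\ge c(\mathcal S\to\mathcal S^c)+\Delta$, where $\Delta\ge6K^2\log(16K)$, then
$$0\le c(\mathcal S\to\mathcal S^c)-C\le16K\,2^{-\Delta/(6K^2)}.$$
The two sides thus act as antenna arrays. No relay need be able to decode the message, and the links from $\mathcal S^c$ back to $\mathcal S$ may be arbitrarily strong.

### A. Critical Relays

In this section let
$$\ell=\log(32K/\epsilon),\quad D=7K^2\ell,\quad\eta=\frac{\epsilon}{6K^3},\quad\Phi=\min_\Omega f(\Omega).$$
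Call a cut *tight* if $f(\Omega)<\Phi+D$. Call relay $k$ *critical* if some tight cut contains $k$ and some tight cut $\Omega\not\ni k$ has $m_k(\Omega)>\eta$.

**Lemma 1.** If no relay is critical, then $\bar C-C\le\epsilon$.

*Proof:* Let $\mathcal S$ be the intersection of the tight cuts, and let $\mathcal F$ be the complement of their union. Comparing with a minimum cut and using (P1) gives $c(\mathcal S\to\mathcal F)\le\Phi+K$. A cut that violates $\mathcal S\subseteq\Omega\subseteq\mathcal F^c$ is not tight, so (1) holds with $\epsilon/2$ in place of $\epsilon$. Hence
$$C\ge c(\mathcal S\to\mathcal F)-\epsilon/2.\tag{2}$$

Let $\mathcal J=\mathcal S^c\setminus\mathcal F$. Each $k\in\mathcal J$ lies in one tight cut and outside another, and the latter contains $\mathcal S$. Since $k$ is not critical, (P3) gives $m_k(\mathcal S)\le\eta$.

Write $H_{\mathcal F}=H_{\mathcal{FS}}$ and $H_{\mathcal J}=H_{\mathcal{JS}}$, and set
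$$W=I+H_{\mathcal F}^\dagger H_{\mathcal F}+H_{\mathcal J}^\dagger H_{\mathcal J}.$$
The positive semidefinite matrix $H_{\mathcal J}W^{-1}H_{\mathcal J}^\dagger$ has diagonal entries $1-2^{-m_k(\mathcal S)}\le\eta$. Its norm is therefore at most $K\eta\le1/2$. It follows that $H_{\mathcal J}^\dagger H_{\mathcal J}\preceq K\eta W$, and so
$$H_{\mathcal J}^\dagger H_{\mathcal J}\preceq2K\eta\,(I+H_{\mathcal F}^\dagger H_{\mathcal F}).$$
Every admissible $Q$ satisfies $Q\preceq KI$. Thus
$$I+Q^{1/2}(W-I)Q^{1/2}\preceq(1+2K^2\eta)\big(I+Q^{1/2}H_{\mathcal F}^\dagger H_{\mathcal F}Q^{1/2}\big).$$
Taking determinants gives
$$\bar C\le c(\mathcal S\to\mathcal S^c)\le c(\mathcal S\to\mathcal F)+3K^3\eta.$$
The last term is $\epsilon/2$, and (2) completes the proof. ∎

### B. Counting Critical Noise Levels

**Lemma 2.** Fix all parameters except $t=-\log N_k$. The set of $t$ at which relay $k$ is critical has measure at most $34K^4\ell$.

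*Proof:* We show the dependence on $t$ by a subscript. Each $f_t(\Omega)$ is nondecreasing in $t$, and $a=\min_{\Omega\ni k}f_t(\Omega)$ does not depend on $t$. At a critical $t$ we have
$$a-D<\Phi_t\le a.$$

Let $\Lambda=17K^3\ell$, and let $t_1<\dots<t_r$ be critical values spaced at least $\Lambda$ apart. Choose a cut $\Omega_i\not\ni k$ that is tight and has $m_k>\eta$ at $t_i$. We claim that for $i<r$ the cut $\Omega_i$ is not contained in $\Psi=\bigcup_{j>i}\Omega_j$.

For $j>i$ we have
$$f_{t_{i+1}}(\Omega_j)\le f_{t_j}(\Omega_j)<a+D<\Phi_{t_{i+1}}+2D.$$
By (P2), the excess $f-\Phi$ is subadditive under unions of cuts. Since $\Psi$ is a union of at most $K$ of the $\Omega_j$, we get
$$f_{t_{i+1}}(\Psi)\le a+2KD.\tag{3}$$

Suppose that $\Omega_i\subseteq\Psi$. By (P3), $m_k(\Psi)>\eta$ at $t_i$, and hence
$$f_{t_{i+1}}(\Psi)\ge f_{t_i}(\Psi)+\Lambda+\log(1-2^{-\eta})>a-D+\Lambda-\log(2/\eta).$$
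This contradicts (3), because $(2K+1)D+\log(2/\eta)\le\Lambda$.

The sets $\bigcup_{j\ge i}\Omega_j$ thus decrease strictly with $i$, so $r\le K$. A maximal $\Lambda$-spaced family of critical values therefore has at most $K$ points. The intervals of length $2\Lambda$ centered at these points cover all critical values. ∎

To prove Theorem 1, condition on the other noise levels and apply Lemma 2. Each relay is critical with probability at most $34K^4\ell/\sigma$. The union bound and Lemma 1 give the result.

## IV. Coding for a Bottleneck

We now prove Theorem 2. Scale the signals so that all powers and noise variances are one and the gains are $H$. In this section let
$$\gamma=\frac{\epsilon}{16K},\qquad\ell=\log\frac1\gamma\ge5,\qquad c=c(\mathcal S\to\mathcal F).$$
Let $Q^*$ attain $c$, and set $Q=(1-2\gamma)Q^*+\gamma I$.

The destination is silent. The relays in $\mathcal I=\mathcal K\setminus(\mathcal S\cup\{K\})$ run an inner code over *frames* of $L$ symbols. The nodes in $\mathcal S$ run an outer code over many frames. Bold letters denote frames.

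### A. Inner Encoding

*Quantization:* Let $\delta_k=\gamma$ for $k\in\mathcal F$ and $\delta_k=\gamma^{-2}$ otherwise. At time $i$, each node $k\ne1$ computes
$$\hat Y_{ki}=\lfloor Y_{ki}/\delta_k+V_{ki}\rfloor\in\mathbb Z^2,$$
where $V_{ki}$ is a dither.

*Relaying:* Each $k\in\mathcal I$ sends
$$X_{ki}=\{B_{ki}+A_{ki}\hat Y_k^{i-1}\}\in[0,1)^2.\tag{4}$$
Here $\hat Y_k^{i-1}\in\mathbb Z^{2(i-1)}$ lists its past quantized outputs in the frame, and $A_{ki}$ is a real matrix with two rows. The relay actually subtracts $(1/2,1/2)$ from (4), and the receivers undo this known shift. The power constraint then always holds.

*Random Code:* All entries of all $A_{ki}$, $B_{ki}$ and $V_{ki}$ are independent and uniform on $[0,1)$. We denote this collection by $\Theta$. For the analysis of a frame, the inputs $X_{\mathcal S,i}$ are i.i.d. $\mathcal{CN}(0,Q)$.

The offsets $B_{ki}$ make the inputs (4) independent and uniform. Hence the triples $(X_{\mathcal K,i},V_{\mathcal K,i},Z_{\mathcal K,i})$ are i.i.d. in $i$ and independent of the matrices $A_{ki}$. For one such triple, define
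$$g(\Omega)=H(\hat Y_{\Omega^c}|X_{\Omega^c},V),\qquad\nu_k=H(\hat Y_k|X_{\mathcal K},V).$$

### B. Single-Symbol Bounds

If $J$ is an integer random variable with $\mathbb E|J|\le m$, then
$$H(J)\le\min\{\log(1+m)+2.5,\ 4\sqrt m\}.\tag{5}$$
To see this, compare $|J|$ with a geometric variable to get $H(|J|)\le\log(1+m)+m\log(1+1/m)$. The sign adds at most $\min(1,m)$ bits. The second bound in (5) uses $\ln(1+x)\le\sqrt x$.

**Lemma 3.**

1. We have $\nu_k\le4\ell$ for all $k$, and $\nu_k\le8\gamma$ for $k\notin\mathcal F$.
2. Every cut satisfies $g(\Omega)\ge f(\Omega)-5K\ell$.
3. If $\mathcal S\subseteq\Omega\subseteq\mathcal F^c$, then $g(\Omega)\ge c-4K\gamma+\sum_{k\in\mathcal F}\nu_k$.

*Proof:* 1) Subtract $\lfloor(Y_k-Z_k)/\delta_k+V_k\rfloor$ from $\hat Y_k$. Because the dither is uniform, each real coordinate of the difference has mean absolute value at most $1/\delta_k$. Now apply (5).

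2) From $\hat Y_k$ and $V_k$ one can compute
$$\tilde Y_k=\delta_k\big(\hat Y_k-V_k+(\tfrac12,\tfrac12)\big)=Y_k+\hat Z_k.$$
The errors $\hat Z_k$ are independent of each other and of all inputs and channel noises. They have mean zero and variance $\delta_k^2/6$. Thus $g(\Omega)\ge I(X_\Omega;\tilde Y_{\Omega^c}|X_{\Omega^c})$.

Write $H=H_{\Omega^c\Omega}$ and $W=I+H^\dagger H$. Remove the known inputs from $\tilde Y_{\Omega^c}$, and estimate $X_\Omega$ by applying $W^{-1}H^\dagger$. The error is
$$W^{-1}\big(X_\Omega-H^\dagger(Z+\hat Z)\big).$$
The second-moment matrices of $X_\Omega$ and $Z+\hat Z$ are at most $\gamma^{-4}I$, so that of the error is at most $\gamma^{-4}W^{-1}$. Therefore
$$h(X_\Omega|\tilde Y_{\Omega^c},X_{\Omega^c})\le|\Omega|\log(\pi e\gamma^{-4})-f(\Omega).$$
On the other hand, $h(X_\Omega|X_{\Omega^c})\ge|\Omega|\log(\pi e\gamma)$, because $Q\succeq\gamma I$ and $\pi e\gamma<1$. Subtracting gives the claim.

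3) We have
$$\begin{aligned}g(\Omega)-\sum_{k\in\mathcal F}\nu_k&\overset{(a)}\ge I(X_{\mathcal S};\hat Y_{\mathcal F}|X_{\mathcal S^c},V)\\&\overset{(b)}\ge\log\det\Big(I+\frac{H_{\mathcal{FS}}QH_{\mathcal{FS}}^\dagger}{1+\gamma^2/6}\Big)\\&\overset{(c)}\ge c-K\log\frac{1+\gamma^2/6}{1-2\gamma}\ \ge\ c-4K\gamma\end{aligned}$$
where

- (a) follows by dropping outputs and conditioning on more inputs, and because the $\hat Y_k$ are independent given $X_{\mathcal K}$ and $V$;
- (b) follows because Gaussian noise is the worst noise of a given covariance for a Gaussian input;
- (c) follows from $Q\succeq(1-2\gamma)Q^*$. ∎

### C. Information Flow Through a Frame

**Lemma 4.** Let $\mathcal T\subseteq\mathcal S\setminus\{1\}$, $\mathcal A=\mathcal S\setminus\mathcal T$ and $\mathbf O=(\hat{\mathbf Y}_{\mathcal T},\hat{\mathbf Y}_K)$. Then
$$\liminf_{L\to\infty}\frac1LI(\mathbf X_{\mathcal A};\mathbf O|\mathbf X_{\mathcal T},\Theta)\ge\min_{\Omega:\,\Omega\cap\mathcal S=\mathcal A}g(\Omega)-\sum_{k=2}^K\nu_k.$$

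*Proof:* The inputs at time $i$ are determined by $\mathbf X_{\mathcal S}$, $\Theta$ and the earlier quantized outputs. The chain rule therefore gives
$$H(\mathbf O|\mathbf X_{\mathcal S},\Theta)\le L\sum_k\nu_k.$$

To lower bound $H(\mathbf O|\mathbf X_{\mathcal T},\Theta)$, we adapt the distinguishability argument of [1]. Run the frame a second time with the same $\Theta$ and $\mathbf X_{\mathcal T}$. Use fresh noise and a conditionally independent copy of $\mathbf X_{\mathcal A}$. Primes mark this run. Let $\mathcal R$ denote the inputs, dithers and noises of the first run. By Jensen's inequality,
$$H(\mathbf O|\mathbf X_{\mathcal T},\Theta)=\mathbb E\big[-\log\Pr[\mathbf O'=\mathbf O\,|\,\mathcal R,\Theta]\big]\ge\mathbb E\big[-\log\Pr[\mathbf O'=\mathbf O\,|\,\mathcal R]\big].\tag{6}$$

For $i=1,\dots,L+1$, let $\Omega_i$ consist of $\mathcal A$ and those $k\in\mathcal I$ whose quantized outputs in the two runs differ at some time before $i$. These cuts increase with $i$, so there are at most $(L+1)^K$ possible sequences of them.

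By (4), for $k\in\mathcal I$ we have
$$X'_{ki}=\{X_{ki}+A_{ki}(\hat Y_k'^{\,i-1}-\hat Y_k^{i-1})\}.$$
The matrix $A_{ki}$ is independent of $\mathcal R$ and of the past of the second run. Given these, $X'_{ki}$ equals $X_{ki}$ if $k\notin\Omega_i$. For $k\in\Omega_i$ the vector multiplying $A_{ki}$ is a nonzero integer vector, so these $X'_{ki}$ are independent and uniform.

Hence the conditional probability that all nodes outside $\Omega_i$ have equal quantized outputs at time $i$ is $2^{-j_i(\Omega_i)}$, where
$$j_i(\Omega)=-\log P(\hat Y_{\Omega^c,i}\,|\,X_{\Omega^c,i},V_i).$$
This equality of outputs must hold if $\mathbf O'=\mathbf O$ and $\Omega_{i+1}=\Omega_i$. Summing over the possible sequences gives
$$\Pr[\mathbf O'=\mathbf O\,|\,\mathcal R]\le\sum_{(\Omega_i)}\ \prod_{i:\,\Omega_{i+1}=\Omega_i}2^{-j_i(\Omega_i)}.$$

In each product, the times form at most $K+1$ intervals on which $\Omega_i$ is constant, and their total length is at least $L-K$. For fixed $\Omega$, the $j_i(\Omega)$ are i.i.d. with finite mean $g(\Omega)$. By the strong law, their sum over an interval is its length times $g(\Omega)$ plus $o(L)$, uniformly over intervals in $[1,L]$. Thus, almost surely,
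$$-\log\Pr[\mathbf O'=\mathbf O\,|\,\mathcal R]\ge L\min_{\Omega:\,\Omega\cap\mathcal S=\mathcal A}g(\Omega)-o(L).$$
Fatou's lemma and (6) complete the proof. ∎

### D. The Effect of Forwarded Noise

Run the frame with the same $\mathbf X_{\mathcal S}$ and $\Theta$ but with all noises set to zero. Denote the resulting inputs and outputs by $X^0_{ki}$ and $Y^0_{ki}$, and the quantized outputs by $U_{ki}$. Then $\mathbf U$ is a function of $(\mathbf X_{\mathcal S},\Theta)$, so the source can predict it.

**Lemma 5.** We have $H(\hat{\mathbf Y}-\mathbf U\,|\,\Theta)\le4K\ell L$.

*Proof:* Put $d_{ki}=\hat Y_{ki}-U_{ki}$. The inputs of the two runs agree outside $\mathcal I$. For $k\in\mathcal I$, the linearity of (4) gives
$$X_{ki}-X^0_{ki}=\{A_{ki}d_k^{i-1}\}-E'_{ki}$$
with a carry $E'_{ki}\in\{0,1\}^2$. For every receiver $k$ we also have
$$d_{ki}=\Big\lfloor\frac1{\delta_k}\sum_jH_{kj}(X_{ji}-X^0_{ji})\Big\rfloor+E_{ki}.$$
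Each coordinate of $E_{ki}$ is an integer of the form $\lfloor s+z/\delta_k\rfloor$, where $0\le s<2$ and $z$ is a coordinate of $Z_{ki}$. Its mean absolute value is at most $2+1/\gamma$, so its entropy is at most $\ell+3$ by (5).

By induction on $i$, all the $d_{ki}$ are determined by $\Theta$, the $E_{ki}$ and the $E'_{ki}$. Each node and time contributes at most $2(\ell+3)+2\le4\ell$ bits. ∎

### E. Outer Code and Rates

The relays in $\mathcal S$ will decode $\mathbf U_k$ rather than the message. For $\mathcal T\subseteq\mathcal S\setminus\{1\}$, define
$$\tau(\mathcal T)=\sum_{k\in\mathcal T}h(\mathbf X_k)-h(\mathbf X_{\mathcal T}),$$
$$R(\mathcal T)=I(\mathbf X_{\mathcal S\setminus\mathcal T};\mathbf U_{\mathcal T},\hat{\mathbf Y}_K|\mathbf X_{\mathcal T},\Theta)-\tau(\mathcal T)-\sum_{k\in\mathcal T}H(\mathbf U_k|\hat{\mathbf Y}_k,\Theta).$$

**Lemma 6.** For every $L$ we have $C\ge\frac1L\min_{\mathcal T}R(\mathcal T)$.

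This is a form of the DDF bound [3], applied to frames. Appendix A gives a direct proof that covers our continuous inputs and power constraints.

For $\mathcal T=\emptyset$, Lemmas 3 and 4 and the hypothesis (1) give
$$\liminf_{L\to\infty}\frac{R(\emptyset)}L\ge\min\{c-12K\gamma,\ c+6K^2\ell-9K\ell\}=c-\frac{3\epsilon}4.$$

For $\mathcal T\ne\emptyset$, every cut in Lemma 4 satisfies (1). Hence
$$\begin{aligned}\frac{R(\mathcal T)}L&\overset{(a)}\ge\frac1LI(\mathbf X_{\mathcal S\setminus\mathcal T};\hat{\mathbf Y}_{\mathcal T},\hat{\mathbf Y}_K|\mathbf X_{\mathcal T},\Theta)-4K\ell-|\mathcal T|(4K+1)\ell\\&\overset{(b)}\ge c+\big[6K^2-13K-(K-2)(4K+1)\big]\ell-o(1)\\&\overset{(c)}\ge c-o(1)\end{aligned}$$
where

- (a) follows from Lemma 5, used once to replace $\mathbf U_{\mathcal T}$ by $\hat{\mathbf Y}_{\mathcal T}$ and once for each $H(\mathbf U_k|\hat{\mathbf Y}_k,\Theta)$, and from $\tau(\mathcal T)\le|\mathcal T|\ell L$, which holds because $Q\succeq\gamma I$ and $Q_{kk}\le1$;
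- (b) follows from Lemmas 3 and 4 and $|\mathcal T|\le K-2$;
- (c) follows from $K\ge3$.

Lemma 6 with $L\to\infty$ proves Theorem 2. ∎

## V. Discussion

### A. Size of the Exceptional Set

Theorem 1 has the best possible order in $\sigma$ and $\epsilon$. Consider the three-node relay channel, and let $S_{jk}=|H_{kj}|^2$. Appendix B deduces the following from the converse of [5]. If $S_{13}=S_{23}=S$ and $S_{12}=rS$, with $0<r\le1$ and $S\ge10/r^2$, then
$$\bar C-C\ge r/30.\tag{7}$$

Take equal gains and powers, so that $r=N_3/N_2$. Let $\epsilon<1/30$ and $S=\epsilon^{-2}$, and let $\log(N_2/N_3)$ be uniform on $[0,\sigma]$. By (7), the gap exceeds $\epsilon$ with probability at least
$$\min\Big\{1,\ \frac1\sigma\log\frac1{30\epsilon}\Big\}.$$

### B. High Signal-to-Noise Ratio

Along a ray of noise levels, the exceptions can be described explicitly.

**Corollary 1.** Fix any gains and powers, and let $N_k=P^{-\alpha_k}$ for $k=2,\dots,K$. Suppose that the sums of the $\alpha_k$ over distinct subsets differ by at least $\mu>0$. Then, as $P\to\infty$,
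$$\bar C-C=O\big(P^{-\mu/(14K^2)}\big).$$

*Proof:* Expanding the determinant in principal minors gives
$$2^{f(\Omega)}=\sum_{\mathcal B\subseteq\Omega^c}b_{\Omega,\mathcal B}\,P^{\sum_{k\in\mathcal B}\alpha_k},$$
with constants $b_{\Omega,\mathcal B}\ge0$ and $b_{\Omega,\emptyset}=1$. One set $\mathcal B$ dominates each such sum.

Take $\epsilon=32KP^{-\mu/(14K^2)}$, so that $D=(\mu/2)\log P$. For large $P$, all tight cuts have the same dominating set. A relay $k$ that lies in a tight cut is outside this set. Hence $m_k(\Omega)=O(P^{-\mu})<\eta$ for every tight $\Omega\not\ni k$. No relay is critical, and Lemma 1 applies. ∎

### C. Choosing the Relay Roles

Let $\mathcal S$ and $\mathcal F$ be as in the proof of Lemma 1. The bound (2) does not use the absence of critical relays, so every network satisfies
$$c(\mathcal S\to\mathcal F)-\epsilon/2\le C\le c(\mathcal S\to\mathcal S^c).$$
A relay is in $\mathcal S$ if the smallest cut without it is not tight. It is in $\mathcal F$ if the smallest cut with it is not tight. Both bounds can thus be computed with $O(K)$ submodular minimizations and two concave maximizations. By [8] they cannot always be close, but the proof of Theorem 1 shows that they usually are.

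### D. Related Schemes

Mixtures of DF and NNC appear in [4], [15], [16], and a bound that unifies DDF and NNC appears in [17]. Coarse quantization was used to reduce the gap in [18], [19], and linear maps of quantized outputs were used in [20]. Making a noise-free output decodable by pruning is due to Anand and Kumar [21]. Lemma 2 is in the spirit of the isolation lemma [22].

Here the linear maps serve a different purpose. With unstructured maps, one noisy index replaces a relay's signal by an unrelated one. With (4), the change lies in a small set that does not depend on the message (Lemma 5). The source-side relays can then decode through the forwarded noise. They pay only with the spare capacity in (1), because $R(\emptyset)$ has no penalty terms.

## VI. Multiple Multicast Sessions

If the link strengths are generic, beamforming brings a vanishing gain and SNNC alone suffices. This extends to the multi-source setting of [4].

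Fix weights $w_j\ge0$ and a destination set $\mathcal D$. Each node with $w_j>0$ has a message for all other nodes in $\mathcal D$. Let $C_w$ be the supremum of the $\lambda$ for which the rates $\lambda w_j$ are achievable. A cut is now a set $\Omega$ with $w(\Omega)=\sum_{j\in\Omega}w_j>0$ and $\mathcal D\not\subseteq\Omega$. We assume that a cut exists.

Let $|H_{kj}|^2=P^{a_{jk}}$ on a fixed set of links, with arbitrary phases, and let $H_{kj}=0$ elsewhere. For a matching $\mathcal M$ of links, let $a(\mathcal M)$ be the sum of its exponents. Let $v(\Omega)$ be the largest $a(\mathcal M)$ over matchings from $\Omega$ to $\Omega^c$, including the empty one.

**Theorem 3.** For all exponents outside a finite union of hyperplanes, there is a $\delta>0$ such that
$$C_w=\Big[\min_\Omega\frac{v(\Omega)}{w(\Omega)}\Big]\log P+O(P^{-\delta}).$$

*Proof:* Exclude the hyperplanes $a(\mathcal M)/w(\Omega)=a(\mathcal M')/w(\Omega')$, for all matchings $\mathcal M\ne\mathcal M'$ and all cuts $\Omega,\Omega'$. Then distinct matchings have distinct exponent sums.

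Expand $\det(I+HQH^\dagger)$ by the Cauchy–Binet formula. All minors of an admissible $Q$ have modulus at most one, and one matching dominates the minors of $H$. Hence, for small $\delta$, both $f(\mathcal A\to\mathcal B)$ and $c(\mathcal A\to\mathcal B)$ equal $\log P$ times the largest exponent sum from $\mathcal A$ to $\mathcal B$, plus $O(P^{-\delta})$. The cut-set bound gives the converse.

For achievability we may assume that the minimum is positive. All minimizing cuts have the same best matching. Let $\mathcal F$ be its set of receivers. Use independent Gaussian inputs and Gaussian quantization noise of normalized variance
$$q_k=P^{-\delta}\ \ (k\in\mathcal F),\qquad q_k=P^{\delta}\ \ (k\notin\mathcal F).$$
By [2] and [4, Thm. 1], the rates $\lambda w_j$ are achievable if every cut satisfies
$$\lambda w(\Omega)<f_q(\Omega)-\sum_{k\in\Omega}\log(1+1/q_k),$$
where $f_q$ is $f$ with each $N_k$ multiplied by $1+q_k$.

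A minimizing cut is disjoint from $\mathcal F$. Keeping only the receivers in $\mathcal F$ shows that its right-hand side is at least $v(\Omega)\log P-O(P^{-\delta})$. Every other cut has a right-hand side of at least $(v(\Omega)-K\delta)\log P-O(1)$, which is not binding for small $\delta$ and large $P$. ∎

## VII. Concluding Remarks

The linear gap of Gaussian relay networks requires a coincidence of noise levels, and away from such coincidences the cut-set bound gives the capacity up to a vanishing error. The result is asymptotic, and it assumes that the gains are known. It does not settle networks with critical relays, such as the three-node channel with comparable link strengths. Finding the best dependence on $K$ in Theorem 1 remains open.

## Appendix A: Proof of Lemma 6

Fix $L$, a number of blocks $M$, and $\xi>0$. Each block has $n$ frames, with an independent $\Theta$ in each frame. In this appendix, variables with a block index $b$ comprise $n$ frames, and we write $Y_b$ for the destination's quantized block.

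Let $\mathcal S'=\mathcal S\setminus\{1\}$ and $\kappa_k=H(\mathbf U_k|\hat{\mathbf Y}_k,\Theta)$. For $\mathcal T\subseteq\mathcal S'$, let $\rho(x_{\mathcal T})=p(x_{\mathcal T})/\prod_{k\in\mathcal T}p(x_k)$. All the discrete variables have finite entropy, since they are integer vectors with finite second moments.

*Random Code:* First draw an *ideal run* of $M$ independent blocks, with the distribution of Section IV-A. Next give each $k\in\mathcal S'$ a table. It has one entry for every possible history $(u_{k1},\dots,u_{k(b-1)})$, $1\le b\le M$. An entry consists of an input block and a binary flag.

Under the *reference law*, all inputs and flags are independent. The inputs have the marginal law of $X_{kb}$, and each flag equals one with probability $q_k=2^{-n(\kappa_k+2\xi)}$. Draw the tables from this law. Then, for each $k$ and $b$, overwrite the entry at the history $(U_{k1},\dots,U_{k(b-1)})$ of the ideal run with $(X_{kb},1)$.

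Let $\Gamma$ consist of the tables and all the $\Theta$'s. Given $\Gamma$, the source input determines all inputs of $\mathcal S$ in the ideal run, block by block. Draw the source codewords independently from the conditional law of this input given $\Gamma$. For the transmitted codeword, we may couple the network with the ideal run until a relay errs or a power limit is reached.

*Decoding at Relays:* In block 1, relay $k$ sends the entry of the empty history. After block $b<M$ it lists all $u$ with
$$P(u|\hat Y_{kb},\Theta_b)\ge2^{-n(\kappa_k+\xi)}.$$
It looks for a unique listed $u$ whose extended history has flag one, and sends that entry next. The list contains $U_{kb}$ with probability tending to one. It has at most $2^{n(\kappa_k+\xi)}$ members, so a wrong one is flagged with probability at most $2^{-n\xi}$.

A node stays silent rather than exceed its block power. This has vanishing probability because $Q_{kk}\le1-\gamma$.

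*Output Probability:* Condition on the $\Theta$'s. For a sequence $u=(u_1,\dots,u_M)$, let $x_b$ and $\phi_{kb}$ be the inputs and flags that its histories select from the tables. Consider the joint law of the tables, the $U_{\mathcal S',b}$ and the $Y_b$. With respect to the reference law and counting measure, it has density
$$w(u,y)=\prod_{b=1}^M\rho(x_b)\,P(u_b,y_b|x_b,\Theta_b)\prod_{k\in\mathcal S'}\frac{\phi_{kb}}{q_k}.$$
Put $Z(y)=\sum_uw(u,y)$ and $Z=\sum_yZ(y)$. Then $P(y|\Gamma)=Z(y)/Z$. Since $Z$ is the density of the tables with respect to the reference law,
$$\Pr[Z<2^{-n\xi}]\le2^{-n\xi}.\tag{8}$$

We next bound the mean of $Z(Y)$ given the ideal run. For a sequence $u$, let $\mathcal T_b$ be the set of relays whose history before block $b$ agrees with the ideal one. These sets decrease with $b$. Entries selected outside $\mathcal T_b$ were not overwritten, and different blocks select different entries. Averaging over these entries turns the $b$th factor of $w(u,Y)$ into
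$$\rho(X_{\mathcal T_b,b})\,P(u_b,Y_b|X_{\mathcal T_b,b},\Theta_b)\prod_{k\in\mathcal T_b}q_k^{-1}.$$

Now sum over all $u$ with a given sequence $\mathcal T_1,\dots,\mathcal T_{M+1}$. If $\mathcal T_{b+1}=\mathcal T_b$, the probability factor sums to at most $P(U_{\mathcal T_b,b},Y_b|X_{\mathcal T_b,b},\Theta_b)$. In the other blocks, of which there are at most $K$, it sums to at most one. There are at most $(M+1)^K$ such sequences.

Define
$$e(\mathcal T)=H(\mathbf U_{\mathcal T},\hat{\mathbf Y}_K|\mathbf X_{\mathcal T},\Theta)-\tau(\mathcal T)-\sum_{k\in\mathcal T}\kappa_k.$$
Apply the law of large numbers in each block, then Markov's inequality to $Z(Y)$, and then (8). With probability tending to one as $n\to\infty$, we obtain
$$-\frac1{nM}\log P(Y|\Gamma)\ge\min_{\mathcal T}e(\mathcal T)-O(\xi)-O(1/M),$$
where the implied constants do not depend on $n$, $M$ or $\xi$.

*Error Probability:* The tables carry no further information about $Y$ once the inputs of $\mathcal S$ and the $\Theta$'s are given. Hence the normalized negative log-likelihood of $Y$, given the source input and $\Gamma$, tends to $H(\hat{\mathbf Y}_K|\mathbf X_{\mathcal S},\Theta)$. Moreover,
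$$e(\mathcal T)-H(\hat{\mathbf Y}_K|\mathbf X_{\mathcal S},\Theta)=R(\mathcal T),$$
because $\mathbf U$ is a function of $(\mathbf X_{\mathcal S},\Theta)$.

The information density between the source input and $Y$, given $\Gamma$, is therefore at least $nM[\min_{\mathcal T}R(\mathcal T)-O(\xi)-O(1/M)]$ with probability tending to one. By Shannon's random coding bound, threshold decoding has vanishing error probability at every smaller rate. Some fixed $\Gamma$ and codebook do as well as the average. Letting $\xi\to0$ and $M\to\infty$ proves the lemma. ∎

## Appendix B: Proof of (7)

Take real gains, so that one complex channel use can be simulated by two real ones. Since $S_{23}\ge S_{12}$, we have $2^{\bar C}=1+(1+r)S$.

We use the converse [5, Thm. 2], keeping only some of its constraints. In our units it gives numbers $x\ge0$, $0\le\beta\le1$, $|\varsigma|\le1$, $1\le s\le1+rS$ and $0<T\le(1+4S)/s$ such that
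$$2^C\le sT\beta(1-\varsigma^2),\qquad T\big(x+\beta+2\varsigma\sqrt{x\beta}\big)=1+x/r.$$
In the notation of [5], $s=1+(1-\rho^2)S_{12}$, $x=(1-\rho^2)\alpha S_{12}$ and $\varsigma=\sigma$.

Put $y=\beta(1-\varsigma^2)\le1$ and $p=-\varsigma\sqrt\beta$, so that $p^2\le1-y$. The equality becomes
$$Ty=1+x/r-T(\sqrt x-p)^2.$$
If $rT>1$, maximizing over $\sqrt x$ gives $Ty\le1+T(1-y)/(rT-1)$, that is,
$$Ty\le1+\frac1r-\frac1{rT}.$$
If $rT\le1$, then $Ty\le1/r$. Since $r(1+4S)\ge s$, both cases imply
$$2^C\le s\Big(1+\frac1r\Big)-\frac{s^2}{r(1+4S)}.$$

The right-hand side increases with $s$ on $[1,1+rS]$. Substituting $s=1+rS$ and using $S\ge10/r^2$ gives
$$2^C\le2^{\bar C}+\frac1r-\frac{rS}5\le2^{\bar C}-\frac{rS}{10}\le2^{\bar C}\Big(1-\frac r{30}\Big).$$
This proves (7). ∎
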